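\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\La}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{noth}{}[section]
\newtheorem{nota}[noth]{Notation}
\newtheorem{rem}[noth]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[noth]{Proposition}
\newtheorem{lemma}[noth]{Lemma}
\newtheorem{cor}[noth]{Corollary}
\newtheorem{thm}[noth]{Theorem}

\begin{document}

\begin{center}
{\bf\Large On the Number of Integral Forms\\ of Hook Specht Modules}

\medskip
Claude. Autonomous unpublished manuscript
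\end{center}

\begin{abstract}
\noindent
Let $\kappa=\min\{k,n-1-k\}\geq 2$. We prove that the Specht module labelled by $(n-k,1^k)$ has
$(\nu_2(n)+1)\cdot 2^{\Theta(\kappa^{\log_25})}$ isomorphism classes of $\ZZ_2$-forms, with absolute implied constants and no further condition on $n$ or $k$. We obtain corresponding estimates over $\ZZ$ and, for $\kappa\geq6$, over the valuation rings of all finite extensions of $\QQ_2$. We also show that the two implied constants cannot be made asymptotically equal.

\smallskip\noindent
{\bf Keywords:} integral form, Jordan--Zassenhaus, Specht module, hook partition, symplectic Lie algebra

\smallskip\noindent
{\bf MR Subject Classification:} 20C10, 20C11, 20C20, 20C30
\end{abstract}

\section{Introduction}

By the Jordan--Zassenhaus Theorem, a rational or $p$-adic representation of a finite group has only finitely many integral forms up to isomorphism. We study how large this number is for the Specht modules $S^{(n-k,1^k)}$ of the symmetric group $\Sym_n$.

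For $k=1$ the forms were classified by Craig \cite{Craig} and Plesken \cite{Plesken77}. Danz and Hofmann \cite[Theorem 1.1]{DH} proved that, for odd $p$ and $1\leq k\leq n-2$, there are $\nu_p(n)+1$ classes of $\ZZ_p$-forms, where $\nu_p$ is the $p$-adic valuation. This is also implicit in \cite{Plesken83}. What remains is the number $h(n,k)$ of classes of $\ZZ_2$-forms. For $n\geq5$ and $k\in\{2,n-3\}$, Danz and Hofmann showed that it is $3$ if $n$ is odd, and $4$ if $n\equiv2\pmod 4$. They also conjectured its values for $4\mid n$ and for $k\in\{3,n-4\}$; these are at most $9\nu_2(n)+1$. More recently Kapadia \cite{Kapadia} has studied the submodules of hook Specht modules in characteristic $2$, which correspond to the forms lying between the Specht lattice and its double. We know of no published estimate for the growth of $h(n,k)$ with $k$.

Our main result treats all hooks at once. Put
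$$\kappa:=\min\{k,n-1-k\}\qquad\text{and}\qquad \alpha:=\log_25=2.3219\ldots$$
If $R$ is the valuation ring of a finite extension $K$ of $\QQ_2$, let $h_R(n,k)$ be the number of isomorphism classes of $R$-forms of $S_K^{(n-k,1^k)}$.

\begin{thm}\label{thm main}
There are absolute constants $c_1,c_2>0$ with the following properties.

\smallskip
{\rm (a)} For all $n$ and $k$ with $\kappa\geq2$, one has
$$(\nu_2(n)+1)\cdot2^{c_1\kappa^\alpha}\leq h(n,k)\leq(\nu_2(n)+1)\cdot2^{c_2\kappa^\alpha}.$$

{\rm (b)} Let $R$ and $K$ be as above, and let $q:=|R/2R|=2^{[K:\QQ_2]}$. For all $n$ and $k$ with $\kappa\geq6$, one has
$$(\nu_2(n)+1)\cdot q^{c_1\kappa^\alpha}\leq h_R(n,k)\leq(\nu_2(n)+1)\cdot q^{c_2\kappa^\alpha}.$$
\end{thm}

Thus the formula for odd primes persists at $p=2$ up to a factor that is bounded in terms of $\kappa$, but this factor grows faster than exponentially. The number $6$ in part (b) cannot be lowered; see Remark~\ref{rem six}. Over $\ZZ$ we obtain the following.

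\begin{cor}\label{cor main}
Let $\kappa\geq 2$, and let $d(n)$ be the number of positive divisors of $n$. The number of isomorphism classes of $\ZZ$-forms of $S_\QQ^{(n-k,1^k)}$ lies between $d(n)2^{c_1\kappa^\alpha}$ and $d(n)2^{c_2\kappa^\alpha}$.
\end{cor}

One might hope to replace $c_1$ and $c_2$ by $c+o(1)$ for a single constant $c$. This is impossible, even for the self-conjugate hooks.

\begin{thm}\label{thm osc}
Fix an integer $\rho\geq1$. Then $k^{-\alpha}\log_2h(2k+2\rho-1,k)$ has no limit as $k\to\infty$.
\end{thm}

We do not obtain a closed formula for $h(n,k)$, and we do not address the exact values conjectured in \cite{DH}. Our constants are effective, but we have not tried to optimize them.

The exponent arises as follows. Let $n$ be odd. Modulo $2$, the hook module has the composition factors of a sum of two-part Specht modules; see \cite{Kapadia} and the work of Murphy and Sutton cited there. By a theorem of James, the sum of the squares of the composition multiplicities then counts words of length about $\log_2\kappa$ in five letters. We show that $\log h(n,k)$ has the same order of magnitude. For this we use a $2$-adic lift of the connection between symmetric and symplectic groups in characteristic $2$ studied by Gow and Kleshchev \cite{GK}. The oscillation in Theorem~\ref{thm osc} resembles that of the number of odd entries in Pascal's triangle \cite{Harborth}.

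Section~\ref{sec prelim} contains three general lemmas. In Section~\ref{sec ext} we describe the order that $\ZZ_2\Sym_n$ induces on a hook module. Sections~\ref{sec upper} and~\ref{sec lower} give the upper and lower bounds for odd $n$, and Section~\ref{sec even} treats even $n$. The results above are deduced in Section~\ref{sec proofs}.

\section{Preliminaries on lattices}\label{sec prelim}

\begin{nota}
Throughout, $K$, $R$ and $q$ are as in Theorem~\ref{thm main}, $\pi$ is a prime element of $R$, and $e$ is the ramification index of $K$, so that $2^e\leq q$. We write $\nu:=\nu_2$. All implied constants are absolute. For symmetric groups we use the notation of \cite{James}.

A lattice in a vector space always has full rank. By Schur's Lemma, the isomorphism classes of forms of an absolutely simple module correspond to its stable lattices up to multiplication by scalars. We shall use the Brauer--Nesbitt Theorem for arbitrary groups and algebras: the reductions of two stable lattices in the same module have the same composition factors \cite[Theorem 2.2.1]{Serre}.
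\end{nota}

\begin{lemma}\label{lemma layer}
Let $L'\subseteq L$ be stable lattices in $S^{(n-k,1^k)}_{\QQ_2}$ such that $L/L'\cong\bigoplus_iD_i^{\oplus m_i}$, for simple $\FF_2\Sym_n$-modules $D_i$. Then $\log_qh_R(n,k)\geq\sum_i\lfloor m_i^2/4\rfloor$.
\end{lemma}

\begin{proof}
We have $R\otimes(L/L')\cong\bigoplus_iD_i\otimes_{\FF_2}(R/2R)^{m_i}$. For each $i$ choose a $\lfloor m_i/2\rfloor\times\lceil m_i/2\rceil$ matrix over $R/2R$, with graph $\Gamma_i\subseteq(R/2R)^{m_i}$. The preimages of the modules $\bigoplus_iD_i\otimes\Gamma_i$ are distinct stable lattices of the same index in $R\otimes L$. So no two of them differ by a scalar.
\end{proof}

The next lemma uses Serre's {\sl lower middle} of two lattices \cite{Serre}. The semisimplicity argument is a variant of one due to Thompson; see \cite[Lemma 4.2.4]{Serre}. Dual lattices are marked by $\#$.

\begin{lemma}\label{lemma middle}
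Let $W$ be a finite-dimensional $\QQ_2$-space with a non-degenerate symmetric bilinear form. Let $B$ be a $\ZZ_2$-order with an anti-involution, acting on $W$ so that the anti-involution corresponds to taking adjoints. Let $P$ be a $B$-stable lattice such that $P/2P$ is multiplicity-free with self-dual composition factors. Then
$$N:=\sum_{t\in\ZZ}\bigl(2^tP\cap2^{-t}P^\#\bigr)$$
is a $B$-stable lattice with $\Rad(B)^2N\subseteq2N$.
\end{lemma}

\begin{proof}
By \cite[Theorem 3.1.1]{Serre}, $N$ is a lattice with $2N^\#\subseteq N\subseteq N^\#$. It is clearly stable. Let $Y$ be $N/2N^\#$ or $N^\#/N$. The given form, or twice that form, induces a non-degenerate form on $Y$.

For a submodule $X$ of $Y$, put $Z:=X\cap X^\perp$. Then $Z\subseteq Z^\perp$, and $Y/Z^\perp$ is dual to $Z$. Any composition factor of $Z$ would therefore occur twice in $Y$. Hence $Z=0$ and $Y=X\oplus X^\perp$. So $Y$ is semisimple, which gives $\Rad(B)N\subseteq2N^\#$ and $\Rad(B)N^\#\subseteq N$.
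\end{proof}

We write $(x)_r:=x(x+1)\cdots(x+r-1)$.

\begin{lemma}\label{lemma binom}
For positive integers $x$ and $r$, one has $\nu((x)_r/r!)\leq\max_{0\leq i<r}\nu(x+i)$. In particular, $\nu\bigl(\binom rs\bigr)\leq\log_2r$ for $0\leq s\leq r$.
\end{lemma}

\begin{proof}
For $t\geq1$, at most $\lfloor r/2^t\rfloor+1$ of the factors of $(x)_r$ are divisible by $2^t$, and none is if $t$ exceeds the stated maximum. Now use $\nu(r!)=\sum_{t\geq1}\lfloor r/2^t\rfloor$.
\end{proof}

\section{Exterior powers and the symplectic Lie algebra}\label{sec ext}

\begin{noth}{\bf Derivations.}
Let $n\geq3$. Give the permutation lattice $M^{(n-1,1)}_{\ZZ_2}$ the form $(\cdot,\cdot)$ with orthonormal basis $\mathbf 1,\ldots,\mathbf n$. Its sublattice $U:=S_{\ZZ_2}^{(n-1,1)}$ has basis $u_s:=\mathbf s-\mathbf n$, for $s<n$, and determinant $n$. We identify $S^{(n-k,1^k)}_{\ZZ_2}$ with $\La^kU$, as in \cite[Section 5]{DH}.

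A tensor $x\otimes y\in U\otimes U$ acts on $U$ by $u\mapsto(y,u)x$. For $X\in\End(U)$, let $\partial(X)$ be the derivation of $\La U$ extending $X$. Then $\partial$ is a homomorphism of Lie algebras.
\end{noth}

\begin{lemma}\label{lemma gens}
The image of $\ZZ_2\Sym_n$ in $\End(\La U)$ is generated, as a unitary algebra, by the $\partial(X)$ with $X\in U\otimes U$ symmetric. It contains $2\partial(X)$ for every $X\in U\otimes U$.
\end{lemma}

\begin{proof}
The transposition $(s,t)$ acts on $U$ as $1-x\otimes x$, where $x=\mathbf s-\mathbf t$. Since $x\otimes x$ has rank one, the transposition acts on $\La U$ as $1-\partial(x\otimes x)$. The tensor squares of the vectors $u_s$ and $u_s-u_t$ span the symmetric tensors, which proves the first claim. The second follows because, for $s\neq t$,
$$2u_s\otimes u_t=[u_s\otimes u_s,u_t\otimes u_t]+(u_s\otimes u_t+u_t\otimes u_s).$$
\end{proof}

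\begin{nota}\label{nota odd}
From here to the end of Section~\ref{sec lower}, let $n=2m+1$ be odd and $0\leq k\leq m$. Set
$$j:=\lfloor k/2\rfloor,\qquad\rho:=m-k+1,\qquad M:=\La^kU,\qquad V:=\QQ_2M,$$
and let $A$ be the image of $\ZZ_2\Sym_n$ in $\End(M)$.

\smallskip
(a) The lattice $U$ is now even and unimodular. So $U\otimes U=\End(U)$, and $U$ has a basis $x_1,y_1,\ldots,x_m,y_m$ that is symplectic modulo $2$. Let $\omega$ be the alternating form on $U$ for which this basis is symplectic, and let $\mathfrak s\subseteq\End(U)$ be its Lie algebra. Write $T_{u,v}$ for the matrix unit sending the basis vector $v$ to $u$. Then $\mathfrak s$ is spanned by the elements
$$T_{x_s,x_t}-T_{y_t,y_s},\quad T_{x_s,y_s},\quad T_{y_s,x_s},\quad T_{x_s,y_t}+T_{x_t,y_s},\quad T_{y_s,x_t}+T_{y_t,x_s}.$$
It is also spanned by the maps $u\mapsto\omega(x,u)x$, which are congruent to $x\otimes x$ modulo $2$. By Lemma~\ref{lemma gens}, $A$ is therefore generated by $\partial(\mathfrak g)$, where
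$$\mathfrak g:=\mathfrak s+2\End(U).$$

(b) Let $B\subseteq A$ be the unitary subalgebra generated by $\partial(\mathfrak s)$. For $d\geq0$, let $B_d\subseteq\End(M)$ be spanned by all products of elements of $B$ and at most $d$ further factors $\partial(X)$, with $X\in\End(U)$. Thus $B_dB_{d'}\subseteq B_{d+d'}$ and $A=B+I$, where $I:=\sum_{d\geq1}2^dB_d$ is an ideal of $A$. Since $I\subseteq2\End(M)$, this ideal is topologically nilpotent, and so is $B\cap I$. It follows that $A$ and $B$ have the same simple modules, and that
\begin{equation}\label{eq rad}
\Rad(A)=\Rad(B)+\sum_{d\geq1}2^dB_d.
\end{equation}

(c) Let $\langle\cdot,\cdot\rangle$ be the symmetric form on $\La U$ for which the monomials in the $x_s,y_s$ are orthonormal. The adjoint of $\partial(X)$ is $\partial(X^{\rm tr})$. So $B$ is closed under adjoints.
\end{nota}

\begin{noth}\label{noth lef}{\bf The Lefschetz decomposition.}
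Put $p_s:=x_s\wedge y_s$. Let $E$ be multiplication by $p:=\sum_sp_s$, and let $F$ be its adjoint. Both commute with $\partial(\mathfrak s)$, and the operators $E^r/r!$ and $F^r/r!$ preserve $\La U$. In degree $l$ one has $FE-EF=m-l$. The representation theory of $\mathfrak{sl}_2$ gives
$$V=W_0\oplus\cdots\oplus W_j,\qquad W_a:=E^a\bigl(\ker F\cap\QQ_2\La^{k-2a}U\bigr).$$
It also shows that $E^a$ is injective in degree $k-2a$, and that $E^rF^r$ acts on $W_a$ as the scalar $\prod_{u=0}^{r-1}(a-u)(\rho+a+u)$. In particular $\Omega:=EF$ acts on $W_a$ as $\theta_a:=a(a+\rho)$, and
\begin{equation}\label{eq theta}
\theta_a-\theta_u=(a-u)(\rho+a+u),\qquad E^rF^r=\prod_{u=0}^{r-1}(\Omega-\theta_u)\ \text{ on }V.
\end{equation}
The spaces $W_a$ are $B$-stable. They are mutually orthogonal, since $\Omega$ is self-adjoint.

Let $\pr_a$ be the projection onto $W_a$. Put $V_{\geq a}:=\bigoplus_{c\geq a}W_c$ and $M_{\geq a}:=M\cap V_{\geq a}$, and define $V_{\leq a}$ and $M_{\leq a}$ likewise. Since $M$ is unimodular, $M_{\geq a}/M_{\geq a+1}$ and $M_{\leq a}/M_{\leq a-1}$ are perfectly paired. Hence
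$$P_a:=\pr_a(M_{\geq a})\qquad\text{has dual lattice}\qquad P_a^\#=\pr_a(M_{\leq a})$$
in $W_a$. Both lattices are $B$-stable.
\end{noth}

\begin{lemma}\label{lemma basic}
{\rm (a)} One has $2^k\End(M)\subseteq A$ and $4\Omega\in A$.

{\rm (b)} One has $B_dW_a\subseteq\bigoplus_{|c-a|\leq d}W_c$.
\end{lemma}

\begin{proof}
(a) Up to sign, every matrix unit for the monomial basis of $M$ is a product of $k$ operators $\partial(T_{u,v})$. To see this, use $\partial(T_{u,u})$ for the factors common to the two monomials, and match up the remaining factors. Moreover, $\Omega=\sum_{s,t}\partial(T_{x_s,x_t})\partial(T_{y_s,y_t})$.

(b) We have $V_{\geq a}=p^a\wedge\QQ_2\La^{k-2a}U$. By the Leibniz rule, $\partial(X)V_{\geq a}\subseteq V_{\geq a-1}$ for all $X$ and $a$. Taking adjoints gives $\partial(X)V_{\leq a}\subseteq V_{\leq a+1}$.
\end{proof}

\begin{lemma}\label{lemma dec}
The simple $A$-modules are the absolutely simple modules $D_i:=D_{\FF_2}^{(n-k+2i,\,k-2i)}$, for $0\leq i\leq j$. The multiplicity $d_{ai}$ of $D_i$ in the $B$-module $P_a/2P_a$ is given by
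$$d_{ai}=\begin{cases}1&\text{if $a\leq i$ and $\binom{\rho+2i}{i-a}$ is odd,}\\0&\text{otherwise.}\end{cases}$$
Each $D_i$ is a self-dual $B$-module with respect to taking adjoints.
\end{lemma}

\begin{proof}
Put $l:=k-2a$ and $\bar U:=U/2U$. The group $\Sp(U,\omega)$ commutes with $E$. So $M_{\geq a}$ and $\La^lU$ are stable lattices in isomorphic modules for this group, and their reductions have the same composition factors. The group acts on these reductions through its quotient $\Sp(\bar U)$, which contains the image of $\Sym_n$. Thus $P_a/2P_a$ is a subquotient of the $\FF_2\Sym_n$-module $M/2M$, and its class in the Grothendieck group is $[\La^l\bar U]-[\La^{l-2}\bar U]$.

Since $n$ is odd, $M_{\FF_2}^{(n-l,l)}\cong\La^l(\bar U\oplus\FF_2)$. The above class therefore equals
$$[M_{\FF_2}^{(n-l,l)}]-[M_{\FF_2}^{(n-l+1,l-1)}]=[S_{\FF_2}^{(n-l,l)}],$$
where terms with a negative index are zero. By \cite[Theorem 24.15]{James} and Lucas's Theorem, this Specht module is multiplicity-free, and its composition factors are the $D^{(n-l',l')}$ with $0\leq l'\leq l$ and $\binom{n-2l'+1}{l-l'}$ odd. As $n-2l'+1$ is even, this forces $l'=k-2i$ for some $i$. The binomial coefficient is then $\binom{2(\rho+2i)}{2(i-a)}\equiv\binom{\rho+2i}{i-a}\pmod2$.

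Every simple $A$-module occurs in $M/2M$, because $M$ is faithful. Finally, $P_a$ and $P_a^\#$ lie in the same module, so duality fixes each class $\sum_id_{ai}[D_i]$. Since $(d_{ai})$ is unitriangular, it fixes each $[D_i]$.
\end{proof}

\begin{noth}\label{noth letters}{\bf Five letters.}
Let $\mathcal T$ be the set of triples $(i,a,b)$ with $d_{ai}=d_{bi}=1$. For such a triple put $v:=\rho+2i$, $s:=i-a$ and $s':=i-b$. Its {\sl letter in position $t\geq0$} is the triple $(v_t,s_t,s'_t)$ of binary digits at $2^t$. By Lucas's Theorem, the condition $d_{ai}=d_{bi}=1$ says precisely that every letter is one of
$$(0,0,0),\quad(1,0,0),\quad(1,1,0),\quad(1,0,1),\quad(1,1,1).$$
\end{noth}

Next we bound the denominator needed to separate $W_b$ from its neighbours. For $0\leq b\leq j$ and $r\geq1$, put
$$\gamma(b,r):=2\lfloor\log_2r\rfloor+2\max\{\nu(\rho+b+c):0\leq c\leq j,\ 0<|c-b|\leq r\},$$
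where $\max\emptyset:=0$. It will be essential that the first term grows more slowly than $r$.

\begin{lemma}\label{lemma window}
There is a polynomial in $\Omega$ over $\QQ_2$ that preserves $M$, acts as $2^{\gamma(b,r)}$ on $W_b$, and annihilates $W_c$ whenever $0<|c-b|\leq r$.
\end{lemma}

\begin{proof}
For $t,l\geq0$, set $\Phi_{t,l}:=\prod_{u=t}^{t+l-1}(\Omega-\theta_u)$. We have the following form of the Pfaff--Saalsch\"utz identity:
\begin{equation}\label{eq PS}
\Phi_{t,l}=\sum_{s=0}^l(-1)^{l-s}\binom ls(t)_{l-s}\,(t+\rho+s)_{l-s}\,\Phi_{0,s}.
\end{equation}
It follows by induction on $l$. Multiply the $s$-th term by
$\Omega-\theta_{t+l}=(\Omega-\theta_s)-(t+l-s)(t+\rho+l+s)$, and use
$$\binom l{s-1}(t+\rho+s-1)+\binom ls(t+\rho+l+s)=\binom{l+1}s(t+\rho+l).$$
By \eqref{eq theta} and \eqref{eq PS},
$$\frac{\Phi_{t,l}}{l!^2}=\sum_{s=0}^l(-1)^{l-s}\binom ls^{-1}\cdot\frac{(t)_{l-s}}{(l-s)!}\cdot\frac{(t+\rho+s)_{l-s}}{(l-s)!}\cdot\frac{E^s}{s!}\,\frac{F^s}{s!}.$$
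So Lemma~\ref{lemma binom} shows that $Z_{t,l}:=2^{\lfloor\log_2r\rfloor}\Phi_{t,l}/l!^2$ preserves $M$ whenever $l\leq r$.

Take $l:=\min\{r,b\}$ and $l':=\min\{r,j-b\}$. Then $Z_{b-l,l}Z_{b+1,l'}$ annihilates the required spaces $W_c$. It acts on $W_b$ as
$$\pm2^{2\lfloor\log_2r\rfloor}\cdot\frac{(\rho+2b-l)_l}{l!}\cdot\frac{(\rho+2b+1)_{l'}}{l'!}.$$
By Lemma~\ref{lemma binom}, this scalar divides $2^{\gamma(b,r)}$ in $\ZZ_2$.
\end{proof}

Lastly we compare different hooks with the same $\rho$. The element $\eta_s:=\partial(T_{x_s,y_s})\partial(T_{y_s,x_s})$ of $B$ fixes the monomials containing $x_s$ but not $y_s$, and annihilates all other monomials.

\begin{lemma}\label{lemma trunc}
Let $1\leq t<k$ and $\eta:=\eta_{m-t+1}\cdots\eta_m$. Then $\eta V$ and $\eta A\eta$ may be identified with the module and the order belonging to $(n-2t,k-t)$. One has $\eta D_i=0$ if and only if $2i>k-t$. Moreover, $h_R(n,k)\geq h_R(n-2t,k-t)$.
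\end{lemma}

\begin{proof}
Mark the objects belonging to $(n-2t,k-t)$ by a prime, and identify $V'$ with $\eta V$ via $v\mapsto v\wedge x_{m-t+1}\wedge\cdots\wedge x_m$. To show $\eta A\eta=A'$, we may assume $t=1$.

The Lie algebra $\mathfrak g$ is graded by the eigenvalues of $\operatorname{ad}H$, where $H:=T_{x_m,x_m}-T_{y_m,y_m}$. The idempotent $\eta$ projects onto the eigenspace of $\partial(H)$ with the largest eigenvalue. As in the Poincar\'e--Birkhoff--Witt Theorem, $A$ is spanned by products of homogeneous elements of $\partial(\mathfrak g)$ arranged by increasing degree. Elements of positive degree annihilate $\eta V$, and $\eta$ annihilates the image of any element of negative degree. So $\eta A\eta$ is generated by the action of the elements of degree zero. Each of these is the sum of an element of $\mathfrak g'$ and a diagonal matrix supported on $x_m,y_m$, and the latter acts on $\eta V$ as a scalar in $\ZZ_2$. Hence $\eta A\eta=A'$.

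For general $t$, the operator $\Omega$ restricts to $\Omega'$, and $\rho'=\rho$. So $\eta W_i=0$, and hence $\eta D_i=0$, for $i>j'$. The non-zero $\eta D_i$ are the simple $A'$-modules, of which there are $j'+1$. Thus $\eta D_i\neq0$ for $i\leq j'$.

Finally, every $A'$-stable $R$-lattice $L'$ in $K\otimes V'$ equals $\eta L$ for the $A$-stable lattice $L:=AL'$. So $L\mapsto\eta L$ is surjective on isomorphism classes.
\end{proof}

\section{The case $n$ odd: the upper bound}\label{sec upper}

We keep Notation~\ref{nota odd} and assume $k\geq2$. We shall count stable lattices as iterated extensions of lattices in the spaces $W_a$. Most extensions are controlled by the differences $\theta_b-\theta_a$, an idea familiar from the dimension formula for affine Springer fibres \cite{KL}. A few of these differences can be arbitrarily divisible by $2$, and for them we need the next lemma.

\begin{lemma}\label{lemma prim}
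Let $0\leq b\leq j$ and $\delta:=2\lfloor\log_2j\rfloor+2\max\{\nu(\rho+b+c):b<c\leq j\}$. There is a $B$-stable lattice $\Delta$ in $W_b$ such that the image of $B$ in $\End(\Delta)$ contains $2^\delta\End(\Delta)$.
\end{lemma}

\begin{proof}
Let $l:=k-2b$. Via $E^b$, identify $W_b$ with the kernel $W$ of $F$ on $\QQ_2\La^lU$. Let $\tilde B$ be the algebra generated by $\partial(\mathfrak s)$ on $\La^lU$. Put $v:=x_1\wedge\cdots\wedge x_l$ and $\Delta:=\tilde Bv\subseteq W$. The algebra $\tilde B$ contains $\eta_1\cdots\eta_l=v\langle v,\cdot\rangle$ and is closed under adjoints. So it contains $u\langle u',\cdot\rangle$ for all $u,u'\in\Delta$.

We claim that $\Delta=W\cap\La^lU$. Call a monomial {\sl unpaired} if it is divisible by no $p_s$. Applying the elements $T_{x_s,x_t}-T_{y_t,y_s}$ and then the elements $T_{y_s,x_s}$ to $v$, we see that $\Delta$ contains all unpaired monomials of degree $l$. The element $T_{y_s,x_t}+T_{y_t,x_s}$ sends $x_s\wedge x_t$ to $p_s-p_t$. So $\Delta$ contains every product
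\begin{equation}\label{eq poly}
u\wedge(p_{s_1}-p_{t_1})\wedge\cdots\wedge(p_{s_r}-p_{t_r}),
\end{equation}
where $u$ is unpaired of degree $l-2r$ and all indices involved are distinct.

The monomials of degree $l$ with unpaired part $u$ span a copy of $M_{\ZZ_2}^{(m-l+r,r)}$. The operator $F$ preserves unpaired parts, and acts on this copy by sending an $r$-set to the sum of its $(r-1)$-subsets. In characteristic $0$ the kernel of this map is the Specht module. The Specht lattice is pure \cite[Section 8]{James} and is spanned by the polytabloids, which are the products \eqref{eq poly}. This proves the claim.

Since $\Delta$ is pure in the unimodular lattice $\La^lU$, its dual $\Delta^\#$ in $W$ is the orthogonal projection of $\La^lU$. Apply Lemma~\ref{lemma window} in degree $l$, where $\rho$ becomes $\rho+2b$, to the summand with index $0$ and with $r=j$. It gives $2^\delta\Delta^\#\subseteq\Delta$. Hence $2^\delta\End(\Delta)\subseteq\Hom(\Delta^\#,\Delta)$, and the latter is spanned by the maps $u\langle u',\cdot\rangle$.
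\end{proof}

Let $w$ be minimal with $2^w>2j$, so that $2^w\leq2k$. Set
$$\wt(a,b):=2+\min\{w,\nu(b-a)\}+\min\{w,\nu(\rho+a+b)\}.$$
For $0\leq f\leq w$, call $\mathcal I\subseteq\{0,\ldots,j\}$ {\sl $f$-small} if the numbers $\rho+2i$ with $i\in\mathcal I$ are distinct modulo $2^f$, and if $i-a<2^f$ whenever $i\in\mathcal I$ and $d_{ai}=1$. The whole set $\{0,\ldots,j\}$ is $w$-small.

\begin{lemma}\label{lemma count}
If $\mathcal I$ is $f$-small, then the sum of $\wt(a,b)$ over all $(i,a,b)\in\mathcal T$ with $i\in\mathcal I$ is at most $5^{f+1}+O(k^2)$.
\end{lemma}

\begin{proof}
Such a triple is determined by its letters in positions $0,\ldots,f-1$. In the notation of \ref{noth letters},
$$b-a=\sum_t(s_t-s'_t)2^t\qquad\text{and}\qquad\rho+a+b=\sum_t(v_t-s_t-s'_t)2^t.$$
In either sum the coefficients lie in $\{0,\pm1\}$, and a coefficient vanishes for exactly three of the five letters. The sum is divisible by $2^g$ only if its first $g$ coefficients vanish. This happens for at most $3^g5^{f-g}$ triples if $g\leq f$, and for at most $3^f$ triples if $g>f$. The total weight is thus at most
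$$2\cdot5^f+2\Bigl(\sum_{g\geq1}3^g5^{f-g}+w3^f\Bigr)=5^{f+1}+2w3^f,$$
and $w3^w=O(k^2)$.
\end{proof}

\begin{prop}\label{prop upper}
{\rm (a)} One has $\log_qh_R(n,k)\leq25k^\alpha+O(k^2\log k)$.

{\rm (b)} If $1\leq t<k$ and the set $\{i\leq j:2i>k-t\}$ is $f$-small, then
$$\log_qh_R(n,k)-\log_qh_R(n-2t,k-t)\leq5^{f+1}+O(k^2\log k).$$
\end{prop}

\begin{proof}
For (b) let $\eta$ be as in Lemma~\ref{lemma trunc}. For (a) let $\eta:=0$ and $f:=w$, and note that $5^{w+1}\leq25k^\alpha$. In both cases $\mathcal I:=\{i:\eta D_i=0\}$ is $f$-small.

Choose a primitive idempotent $\varepsilon_i\in B$ belonging to each $D_i$. Then $\sum_iB\varepsilon_iB=B$ and $\dim\varepsilon_iW_a=d_{ai}$. We now extend scalars to $R$ without changing the notation.

Every class of forms contains a lattice $L\subseteq M$ with $L\not\subseteq\pi M$. Lemma~\ref{lemma basic}(a) then gives $2^kM\subseteq L\subseteq M$. In case (b), the class of $\eta L$ leaves at most $ek+1$ possibilities for $\eta L$ itself, and $ek+1\leq q^{\log_2(k+1)}$. So in both cases it suffices to show the following: the number of stable lattices $L$ between $2^kM$ and $M$ with prescribed $\eta L$ is at most $q^{5^{f+1}+O(k^2\log k)}$.

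\smallskip
{\it Step 1: the subquotients.} Put $L_a:=L\cap V_{\geq a}$ and $Y_a:=\pr_a(L_a)$. Then $2^kP_a\subseteq Y_a\subseteq P_a$. As in Plesken's treatment of the multiplicity-free case \cite{Plesken83}, the $B$-lattice $Y_a$ is determined by the lattices $\varepsilon_iY_a$, which have rank at most one. So there are at most $(ek+1)^{(j+1)^2}=q^{O(k^2\log k)}$ choices for $Y_0,\ldots,Y_j$. Fix one of them.

\smallskip
{\it Step 2: the extensions.} Given $L_{a+1}$, the lattice $L_a$ is determined by the map
$$\varphi:Y_a\to V_{\geq a+1}/L_{a+1},\qquad\varphi(x):=u+L_{a+1}\ \text{ whenever }x+u\in L_a.$$
This map commutes with $B$ and with $4\Omega$. The difference of two maps arising in this way takes values in $M_{\geq a+1}/L_{a+1}\subseteq2^{-k}L_{a+1}/L_{a+1}$. It vanishes on $\eta Y_a$, because $\eta L$ is prescribed.

Let $X_a:=Y_a/B\eta Y_a$, and let $H_{ab}$ be the group of $R$-linear maps $X_a\to Y_b/2^kY_b$ that commute with $B$ and $4\Omega$. The module $L_{a+1}/2^kL_{a+1}$ has a filtration with quotients $Y_b/2^kY_b$, for $b>a$. By left exactness of $\Hom$, there are at most $\prod_{a<b}|H_{ab}|$ choices for $L$.

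We have $\varepsilon_iX_a=0$ for $i\notin\mathcal I$, since $\eta X_a=0$. Restriction to the modules $\varepsilon_iX_a$ therefore gives an embedding
\begin{equation}\label{eq embed}
H_{ab}\hookrightarrow(R/2^kR)^{c_{ab}},\qquad c_{ab}:=|\{i\in\mathcal I:d_{ai}=d_{bi}=1\}|.
\end{equation}

{\it Step 3: pairs $a<b$ with $2^w\nmid\rho+a+b$.} The group $H_{ab}$ is annihilated by $4(\theta_b-\theta_a)$, which has valuation $\wt(a,b)$ by \eqref{eq theta}. So $\log_q|H_{ab}|\leq c_{ab}\wt(a,b)$. By Lemma~\ref{lemma count}, the sum of these bounds is at most $5^{f+1}+O(k^2)$.

\smallskip
{\it Step 4: pairs $a<b$ with $2^w\mid\rho+a+b$.} These pairs all have the same sum, so there are at most $j$ of them. For $b<c\leq j$ we have $\nu(\rho+b+c)=\nu(c-a)<w$. Hence Lemma~\ref{lemma prim} applies to $b$ with $\delta\leq4w$. Since $\varepsilon_b$ acts on $\Delta$ as a non-zero idempotent, the image of $B\varepsilon_bB$ in $\End(W_b)$ contains
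$$2^{2\delta}\End(\Delta)\,\varepsilon_b\End(\Delta)=2^{2\delta}\End(\Delta).$$

The elements of $H_{ab}$ have at most $q^k$ different restrictions to $\varepsilon_bX_a$. If the restriction of an element is zero, then its image is annihilated by $B\varepsilon_bB$, and hence by $2^{2\delta}$. By \eqref{eq embed}, we get $\log_q|H_{ab}|\leq k+8w(j+1)$. The sum of these bounds is $O(k^2\log k)$.
\end{proof}

\section{The case $n$ odd: the lower bound}\label{sec lower}

In view of Lemma~\ref{lemma layer}, we look for a stable lattice with a large quotient whose Loewy length is bounded independently of $n$ and $k$. It will be generated by some of the lattices
$$N_a:=\sum_{t\in\ZZ}\bigl(2^tP_a\cap2^{-t}P_a^\#\bigr)\subseteq W_a.$$
Lemmas~\ref{lemma middle} and~\ref{lemma dec} give
\begin{equation}\label{eq two}
\Rad(B)^2N_a\subseteq2N_a.
\end{equation}
The next lemma controls the action of the rest of $A$.

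\begin{lemma}\label{lemma transfer}
For $d\geq1$ and $y\in B_d$, one has $\pr_b(yN_a)\subseteq2^{-\gamma(a,2d)-\gamma(b,2d)}N_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma basic}(b), we may assume $|a-b|\leq d$. Let $z_a$ and $z_b$ be the operators of Lemma~\ref{lemma window} with $r=2d$, and let
$$\varphi:=2^{\gamma(a,2d)+\gamma(b,2d)}\pr_b\circ\,y:W_a\to W_b.$$
Take $x\in M_{\geq a}$. Then $yz_ax\in M_{\geq a-d}\subseteq M_{\geq b-2d}$, so $z_byz_ax\in M_{\geq b}$. The vector $z_ax-2^{\gamma(a,2d)}\pr_a(x)$ lies in $V_{\geq a+2d+1}$, which $y$ maps into $V_{\geq b+1}$. Therefore
$$\varphi(\pr_a(x))=\pr_b(z_byz_ax)\in P_b.$$
This shows $\varphi(P_a)\subseteq P_b$. The same argument with the filtration $M_{\leq a}$ shows $\varphi(P_a^\#)\subseteq P_b^\#$. Hence $\varphi(N_a)\subseteq N_b$.
\end{proof}

\begin{prop}\label{prop key}
There are absolute constants $c_0>0$ and $j_0$ such that $\log_qh_R(n,k)\geq c_0j^\alpha$ whenever $j\geq j_0$ and
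\begin{equation}\label{eq H}
\nu(\rho+u)\leq\log_2j+4\quad\text{for all integers $u$ with }j/2<u\leq2j.
\end{equation}
\end{prop}

\begin{proof}
We first fix some absolute constants. Choose $g_0\geq1$ with $\sum_{g\geq g_0}(2g^2+1)(4/5)^g\leq1/4$, and put
$$\psi(d):=\bigl\lceil2g_0+18+4\sqrt d+2\log_2(2d)\bigr\rceil.$$
Choose $d_0\geq1$ such that $d\geq2\psi(d)+1$ for all $d\geq d_0$. Put $r_0:=8\psi(d_0)+2$ and $r:=d_0r_0$. We assume $j\geq12d_0$, and define $f$ by $2^f\leq j/12<2^{f+1}$.

Call $a$ {\sl good} if $3j/4<a\leq j$ and if, for every $g$ with $g_0\leq g\leq f$, no multiple of $2^{g+1}$ lies within distance $g^2$ of $\rho+2a$. Set $n_i:=\sum_{a\text{ good}}d_{ai}$.

\smallskip
{\it Step 1: one has $\sum_in_i^2\geq5^f/2$.} Consider the triples $(i,a,b)\in\mathcal T$ for which $j-2^f<i\leq j$, and for which $s=i-a$ and $s'=i-b$ are even and less than $2^{f+1}$. These inequalities imply $a,b>j-3\cdot2^f\geq3j/4$. As $i$ varies, the digits of $v=\rho+2i$ in positions $1,\ldots,f$ take every pattern exactly once. So the letters in these positions put our triples in bijection with all $5^f$ words of length $f$.

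Let $g\leq f$, and prescribe the residue of $\rho+2a=v-2s$ modulo $2^{g+1}$. For $1\leq t\leq g$, the digit $v_t$ is then determined by the letters in the positions below $t$. This leaves at most four letters in position $t$. So each residue occurs for at most $4^g5^{f-g}$ triples.

At level $g$, the definition of goodness excludes at most $2g^2+1$ residues. By the choice of $g_0$, the index $a$ fails to be good for at most a quarter of the triples, and the same holds for $b$. This proves the claim.

\smallskip
{\it Step 2: let $a$ be good and $d\geq1$. Then $\gamma(c,2d)\leq\psi(d)$ if $c=a$, and also if $c\leq j$ and $|c-a|\leq d\leq j/4$.} In both cases $c>j/2$. Let $0\leq c'\leq j$ with $|c'-c|\leq2d$, and put $u:=c+c'$. Then $j/2<u\leq2j$ and $|u-2a|\leq4d$.

Put $g:=\min\{\nu(\rho+u)-1,f\}$. By \eqref{eq H} we have $\nu(\rho+u)\leq f+9$, and hence $\nu(\rho+u)\leq g+9$. Since $2^{g+1}$ divides $\rho+u$ and $a$ is good, either $g<g_0$ or $g^2<4d$. Thus $\nu(\rho+c+c')\leq g_0+9+2\sqrt d$, as required.

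\smallskip
{\it Step 3: for good $a$ and $b$, one has $\pr_b(\Rad(A)^rN_a)\subseteq2N_b$.} By \eqref{eq rad}, it suffices to consider a product $y$ of $r$ factors, each lying in $\Rad(B)$ or in some $2^{d'}B_{d'}$ with $d'\geq1$. Let $d$ be the sum of the numbers $d'$ that occur. Then $y\in2^dB_d$.

If $d\geq d_0$, then Lemma~\ref{lemma transfer} and Step 2 give
$$\pr_b(yN_a)\subseteq2^{d-2\psi(d)}N_b\subseteq2N_b.$$

If $d<d_0$, cut the product into $d_0$ blocks of $r_0$ consecutive factors. Some block has all its factors in $\Rad(B)$. So $y=y'zy''$ with $z\in\Rad(B)^{r_0}$ and $y',y''\in B_{d_0}$. Lemmas~\ref{lemma basic}(b) and~\ref{lemma transfer}, together with Step 2, give
$$y''N_a\subseteq2^{-2\psi(d_0)}\bigoplus_{|c-a|\leq d_0}N_c.$$
For the same indices $c$, they give $\pr_b(y'N_c)\subseteq2^{-2\psi(d_0)}N_b$. By \eqref{eq two}, $zN_c\subseteq2^{r_0/2}N_c$. Hence
$$\pr_b(yN_a)\subseteq2^{r_0/2-4\psi(d_0)}N_b=2N_b.$$

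{\it Step 4: a large semisimple layer.} Let $N:=\bigoplus_{a\text{ good}}N_a$, which is non-zero by Step 1. Since $V$ is simple, $L:=AN$ is a stable lattice. So is $L^{(t)}:=\Rad(A)^tL$ for every $t$.

By Step 3, the projection onto $\bigoplus_{a\text{ good}}W_a$ maps $L^{(r)}$ into $2N$. Hence $N\cap L^{(r)}\subseteq2N$, and the $B$-module $N/2N$ is a subquotient of $L/L^{(r)}$. Consequently $D_i$ occurs at least $n_i$ times in $L/L^{(r)}$.

Let $m_{it}$ be the multiplicity of $D_i$ in the semisimple module $L^{(t)}/L^{(t+1)}$. By Cauchy--Schwarz, $n_i^2\leq r\sum_{t<r}m_{it}^2$. So Step 1 yields some $t<r$ with $\sum_im_{it}^2\geq5^f/(2r^2)$. Lemma~\ref{lemma layer} now gives
$$\log_qh_R(n,k)\geq\frac{5^f}{8r^2}-\frac{j+1}4\geq\frac{(j/24)^\alpha}{8r^2}-\frac{j+1}4.$$
The proposition follows.
\end{proof}

To cover small $k$ we use a more direct construction.

\begin{lemma}\label{lemma small}
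If $k\geq2$, then $h(n,k)\geq2$. If $k\geq6$, then $h_R(n,k)\geq q$.
\end{lemma}

\begin{proof}
For $k\geq2$ the module $M/2M$ is not simple. A stable lattice strictly between $2M$ and $M$ is not a multiple of $M$, which proves the first claim.

Let $k\geq6$. Choose $i\in\{2,3\}$ such that $\binom{\rho+2i}2$ is odd. Then $d_{i-2,i}=d_{ii}=1$. Call a function $g:\{0,\ldots,j\}\to\ZZ$ admissible if $g(c-1)-g(c)\in\{0,1\}$ for $1\leq c\leq j$. For such $g$, the lattice $L(g):=\sum_c2^{g(c)}M_{\geq c}$ is $A$-stable, by Lemma~\ref{lemma basic}(b). If $C_c$ is a $\ZZ_2$-complement of $M_{\geq c+1}$ in $M_{\geq c}$, then $L(g)=\bigoplus_c2^{g(c)}C_c$.

Take $g(c):=-\lfloor(c-i)/2\rfloor$. For $a\in\{i-2,i\}$, raising the value at $a$ by one gives an admissible function $g_a$, and $L(g)/L(g_a)\cong P_a/2P_a$ as $B$-modules. Since $L(g_{i-2})+L(g_i)=L(g)$, the direct sum of these two quotients is a quotient of the $A$-module $L(g)$. It has $D_i\oplus D_i$ as a subquotient, so Lemma~\ref{lemma layer} applies.
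\end{proof}

\begin{prop}\label{prop lower}
There is an absolute constant $c_3>0$ such that $\log_qh_R(n,k)\geq c_3k^\alpha$ whenever $k\geq6$, and also whenever $k\geq2$ and $R=\ZZ_2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma small}, we may assume $j\geq4j_0$. Choose $u_0\in\{0,\ldots,2j\}$ with $\nu(\rho+u_0)$ maximal. Every other $u$ in this range satisfies
$$\nu(\rho+u)\leq\nu(u-u_0)\leq\log_2(2j).$$
If $u_0\leq j/2$, then \eqref{eq H} holds and Proposition~\ref{prop key} applies.

Otherwise put $j':=\lfloor j/4\rfloor$ and $t:=2(j-j')$. The pair $(n-2t,k-t)$ has parameters $\rho$ and $j'$. It satisfies \eqref{eq H}, because $2j'<u_0$ and $2j\leq16j'$. Now Lemma~\ref{lemma trunc} and Proposition~\ref{prop key} give $\log_qh_R(n,k)\geq c_0(j/8)^\alpha$.
\end{proof}

\section{The case $n$ even}\label{sec even}

For even $n$ we restrict to $\Sym_{n-1}$. This is where the factor $\nu(n)+1$ appears.

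\begin{prop}\label{prop even}
Let $n=2m+2$ and $1\leq k\leq m$. Then
$$\nu(n)\,h_R(n-1,k)+1\leq h_R(n,k)\leq(e\nu(n)+1)\,h_R(n-1,k)\,h_R(n-1,k-1).$$
\end{prop}

\begin{proof}
Let $U':=S_R^{(n-2,1)}$, which is unimodular, and let $z:=\sum_{s<n}(\mathbf s-\mathbf n)$. Then $S_R^{(n-1,1)}$ is the orthogonal sum of $U'$ and $Rz$, and $(z,z)=n(n-1)$. Accordingly,
$$S_K^{(n-k,1^k)}=V'\oplus(z\wedge V''),\qquad V':=K\La^kU',\quad V'':=K\La^{k-1}U'.$$

By Lemma~\ref{lemma dec}, the reductions of the $K\Sym_{n-1}$-modules $V'$ and $V''$ have no common composition factor, since the second parts of their labels have different parities. Let $L$ be a stable lattice. Its quotient by the sum of its intersections with the two summands is a quotient of each of its two projections, and is therefore zero. So $L=L'\oplus(z\wedge L'')$, for $\Sym_{n-1}$-stable lattices $L'$ and $L''$.

Conversely, let such $L'$ and $L''$ be given, and let $\iota_x$ denote contraction with $(x,\cdot)$. The operator $\partial(z\otimes z)$ acts as an integer on each summand. By Lemma~\ref{lemma gens}, the lattice $L'\oplus(z\wedge L'')$ is therefore $\Sym_n$-stable if and only if it is stable under all $\partial(x\otimes z+z\otimes x)$ with $x\in U'$. This means that
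\begin{equation}\label{eq pair}
\iota_xL'\subseteq L''\quad\text{and}\quad n\,x\wedge L''\subseteq L'\qquad\text{for all }x\in U'.
\end{equation}
Thus $h_R(n,k)$ counts the pairs $(L',L'')$ satisfying \eqref{eq pair}, up to a common scalar.

Suppose that $(L',L'')$ and $(L',\pi^{-t}L'')$ both satisfy \eqref{eq pair}. Choose $x,y\in U'$ with $(x,y)=1$. Then $x\wedge\iota_y=\partial(x\otimes y)$ is a non-zero idempotent on $V'$, and $n\pi^{-t}\partial(x\otimes y)$ preserves $L'$. So $t\leq e\nu(n)$. Each pair of isomorphism classes therefore contributes at most $e\nu(n)+1$ forms, which proves the upper bound.

Now let $L'$ be any stable lattice in $V'$, and put $L'':=\sum_{y\in U'}\iota_yL'$. This is a stable lattice in $V''$, and Lemma~\ref{lemma gens} gives $2x\wedge L''\subseteq L'$ for all $x\in U'$. Hence $(L',\pi^{-t}L'')$ satisfies \eqref{eq pair} for $0\leq t\leq e(\nu(n)-1)$. So every class of $L'$ contributes at least $\nu(n)$ forms. The class of $\La^kU'$ contributes at least $\nu(n)+1$, namely the pairs $(\La^kU',\pi^{-t}\La^{k-1}U')$ with $0\leq t\leq e\nu(n)$. This proves the lower bound.
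\end{proof}

\section{Proofs of the main results}\label{sec proofs}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We treat both parts together, taking $R=\ZZ_2$ in (a). Tensoring with the sign representation gives $h_R(n,k)=h_R(n,n-1-k)$, so we may assume $k=\kappa$. For odd $n$, the theorem follows from Propositions~\ref{prop upper}(a) and~\ref{prop lower}.

Let $n$ be even, and put $H:=h_R(n-1,k)$. Proposition~\ref{prop even} gives
$$H^{1/2}\leq\frac{H+1}2\leq\frac{\nu(n)H+1}{\nu(n)+1}\leq\frac{h_R(n,k)}{\nu(n)+1}\leq q\,H\,h_R(n-1,k-1).$$
If $k=2$, the last factor is $1$, since the corresponding module has absolutely simple reduction by Lemma~\ref{lemma dec}. So the bounds for $n$ follow from those for $n-1$, after adjusting the constants.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor main}]
The number of classes of $\ZZ$-forms is the product, over all primes $p\leq n$, of the numbers of classes of $\ZZ_p$-forms \cite[Corollary 3.4]{DH}. For odd $p$ the factor is $\nu_p(n)+1$ \cite[Theorem 1.1(a)]{DH}. The product therefore equals $d(n)h(n,k)/(\nu_2(n)+1)$, and Theorem~\ref{thm main}(a) applies.
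\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm osc}]
Write $G(k):=\log_2h(2k+2\rho-1,k)$. The fixed number $\rho$ agrees with the one in Notation~\ref{nota odd}. Suppose that $G(k)/k^\alpha\to\lambda$. By Theorem~\ref{thm main}, we have $0<\lambda<\infty$.

Fix $u\geq1$. For large $s$, put
$$k':=2^s-\rho\qquad\text{and}\qquad k:=2^s+2^{s-u}-1-\rho.$$
If $k'<2i\leq k$, then $2^s<\rho+2i<2^s+2^{s-u}$. If also $d_{ai}=1$, then every non-zero binary digit of $i-a$ is a digit of $\rho+2i$. Since $i-a<2^s$, this forces $i-a<2^{s-u}$. So the set of these $i$ is $(s-u)$-small, and Proposition~\ref{prop upper}(b) gives
$$G(k)-G(k')\leq5^{s-u+1}+O(s4^s).$$
Dividing by $5^s=(2^s)^\alpha$ and letting $s\to\infty$, we get
$$\lambda2^{-u}\leq\lambda\bigl((1+2^{-u})^\alpha-1\bigr)\leq5^{1-u}.$$
Thus $\lambda\leq5(2/5)^u$ for every $u$, contradicting $\lambda>0$.
\end{proof}

\begin{rem}\label{rem six}
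The lower bound in Theorem~\ref{thm main}(b) fails for $\kappa=5$. Take $n=17$ and $k=5$, so that $\rho=4$ and $j=2$. By Lemma~\ref{lemma dec}, $(d_{ai})$ is the $3\times3$ identity matrix. A stable $R$-lattice $L$ between $2^5RM$ and $RM$ is then determined by the three rank-one lattices $\varepsilon_iL$, in the notation of Section~\ref{sec upper}. Hence $h_R(17,5)\leq6^3$ for every unramified extension $K$ of $\QQ_2$, while $q$ is unbounded.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Craig}
M.~Craig, \emph{A characterization of certain extreme forms}, Illinois J. Math. \textbf{20} (1976), 706--717.

\bibitem{DH}
S.~Danz and T.~Hofmann, \emph{On integral forms of Specht modules labelled by hook partitions}, arXiv:1706.02860 (2017).

\bibitem{GK}
R.~Gow and A.~Kleshchev, \emph{Connections between the representations of the symmetric group and the symplectic group in characteristic $2$}, J. Algebra \textbf{221} (1999), 60--89.

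\bibitem{Harborth}
H.~Harborth, \emph{Number of odd binomial coefficients}, Proc. Amer. Math. Soc. \textbf{62} (1977), 19--22.

\bibitem{James}
G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics, vol.~682, Springer, 1978.

\bibitem{Kapadia}
Z.~A. Kapadia, \emph{On the submodule structure of hook Specht modules in characteristic $2$}, arXiv:2405.02039 (2024); part II, arXiv:2410.19441 (2024).

\bibitem{KL}
D.~Kazhdan and G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem{Plesken77}
W.~Plesken, \emph{On absolutely irreducible representations of orders}, Number theory and algebra, Academic Press, 1977, pp.~241--262.

\bibitem{Plesken83}
W.~Plesken, \emph{Group rings of finite groups over $p$-adic integers}, Lecture Notes in Mathematics, vol.~1026, Springer, 1983.

\bibitem{Serre}
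J.-P. Serre, \emph{On the mod $p$ reduction of orthogonal representations}, arXiv:1708.00046 (2017).

\end{thebibliography}

\end{document}
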